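\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Db}{\mathsf{D^b}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sV}{\mathsf V}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Symmetric strong exceptional collections]{Symmetric strong exceptional collections on wonderful blow-ups and arithmetic toric varieties}
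\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct full strong exceptional collections of vector bundles, stable under a prescribed group of symmetries, on wonderful compactifications. As a consequence, a projective toric variety has an equivariant resolution carrying such a collection if it is defined over $\mathbb R$, or if it shares its open orbit with a form of a centrally symmetric toric Fano variety.
\end{abstract}

\maketitle

\section{Introduction}

A full strong exceptional collection of vector bundles on a variety $X$ identifies $\Db(X)$ with the derived category of a directed finite-dimensional algebra, and turns the points of $X$ into modules. Over a field $k$ which is not separably closed, one allows the endomorphisms of an exceptional object to form a division algebra. Ballard, Duncan and McFaddin \cite{BDM1} proved that $X$ has such a collection exactly when $X_{k^{\mathrm{sep}}}$ has one whose members are permuted by the Galois group. The arithmetic problem is thus a problem about symmetry.

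Split smooth projective toric varieties have full exceptional collections \cite{Kawamata}. King's conjecture that there is always a strong one made of line bundles is false, even for Fano varieties \cite{HP06,Efimov}. With bundles of any rank, the following remains.

\begin{question}\label{q}
Which smooth projective arithmetic toric varieties have a full strong exceptional collection of vector bundles? Is every projective toric variety at least dominated by one which does?
\end{question}

The centrally symmetric smooth toric Fano varieties are the products of projective lines and del Pezzo varieties $V_n$, $n$ even \cite{VK}. All their forms have such collections \cite{BDM2,CT1}. To go beyond these models one must blow up, and two difficulties appear. First, Orlov's formula \cite{Orlov} adds torsion sheaves, between which there are morphisms in several degrees. Second, the Galois conjugates of a center may meet. They must then be blown up simultaneously, and the new objects have supports of arbitrary codimension.

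We overcome both difficulties by proving a stronger statement which reproduces itself under blow-ups. Roughly, a strong collection is \emph{anchored} if every member embeds, with some room to spare, in a sum of members of the last block (Definition~\ref{def:anch}). Products of projective spaces and the varieties $V_n$ have symmetric anchored collections. Our main result concerns the wonderful compactifications of Li \cite{Li}.

\begin{thm}\label{thm:wonder}
Let a group $\Gamma$ act on a smooth projective variety $Y$ over a separably closed field, possibly semilinearly, fixing an ample class. Let $\mathcal G$ be a $\Gamma$-invariant building set in $Y$. Suppose that $Y$, and every nonempty intersection of members of $\mathcal G$, is anchored for its stabilizer. Then the wonderful compactification $Y_{\mathcal G}$ is $\Gamma$-anchored. In particular, it has a full strong $\Gamma$-stable exceptional collection of vector bundles.
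\end{thm}

\begin{cor}\label{cor:wonder}
Over any field, the following varieties have full strong exceptional collections of vector bundles.
\begin{enumerate}
\item The De Concini--Procesi model of any Galois-invariant building set of geometric linear subspaces in a Severi--Brauer variety.
\item Every twist, by an $S_m$-torsor, of the Fulton--MacPherson space $X[m]$, where $X$ is a form of a product of projective spaces and varieties $V_n$.
\end{enumerate}
\end{cor}

For toric varieties the construction can be iterated indefinitely.

\begin{thm}\label{thm:toric}
Let $Y$ be a toric variety over any field $k$ which is, over $k^{\mathrm{sep}}$, a product of projective spaces and varieties $V_n$. For every projective toric variety $X$ with the same open orbit as $Y$, there is an equivariant birational morphism $\wt X\to X$ such that $\wt X$ is smooth, projective, and has a full strong exceptional collection of vector bundles.
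\end{thm}

No rational point is required. The hypothesis concerns only the torus, and is often automatic.

\begin{cor}\label{cor:toric}
The conclusion of Theorem~\ref{thm:toric} holds for every projective toric variety over $\mathbb R$. More generally, it holds if the torus is split by a Galois extension of degree at most $3$, or is a maximal torus of $\mathrm{GL}_1(A)$ or $\mathrm{PGL}_1(A)$ for a central simple algebra $A$, or of a unitary, special orthogonal or symplectic group.
\end{cor}

This answers the second part of Question~\ref{q} for these tori. We do not settle it for all tori, and we do not show that $X$ itself has such a collection. Our method passes through blow-ups, but not through flips or contractions.

The closest earlier results are the following. Castravet and Tevelev \cite{CT1,CT2} proved an equivariant form of Orlov's formula for transversal centers. It gives stable collections which contain torsion sheaves and need not be strong. Hille and Perling \cite{HP14} constructed tilting bundles on rational surfaces. Bakhtary \cite{Bak} showed that tilting bundles ascend along a blow-up with smooth center, and deduced their existence on wonderful compactifications. The summands of those bundles need not be exceptional, and he raises the corresponding problem for strong exceptional collections \cite[Question 8.2]{Bak}. The device of trading a torsion sheaf for a kernel or extension bundle is used in \cite{Bak,LZZ}, and we use it too. The further ingredients here are a second mutation which restores the anchor, and an induction on the codimension of supports which treats all centers at once. Finally, Wuebben \cite{Wue} obtained symmetric full exceptional collections of complexes on all complex toric Fano manifolds by mirror symmetry.

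\section{Examples}\label{sec:ex}

We work over a separably closed field $K$. Varieties are smooth, connected and projective. A group $\Gamma$ acts by automorphisms covering automorphisms of $K$, and fixes an ample class. A collection is \emph{$\Gamma$-stable} if $\Gamma$ permutes the isomorphism classes of its members. A \emph{block} is a set of mutually orthogonal exceptional objects. We use mutations freely \cite{Bondal}; mutating a stable set through a stable block preserves stability.

All our constructions commute with extension of scalars, and all conditions are to be tested over $\overline K$. In the proofs we therefore assume $K=\overline K$. We write $F_x$ for the \emph{fiber} of a sheaf $F$ at a closed point $x$.

Let $(\sT,\sV)$ be a strong exceptional collection of sheaves ending with a block $\sV=\{V_\alpha\}$. Each $F\in\sT$ has a \emph{coevaluation}
\[
F\longrightarrow\bigoplus_\alpha\Hom(F,V_\alpha)^*\otimes V_\alpha,
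\]
whose cokernel we denote by $C_F$. If the coevaluation is injective, then $C_F$ is the right mutation of $F$, so
\begin{equation}\label{eq:mut}
\Ext^\bullet(C_F,V_\alpha)=0,\qquad \Ext^\bullet(V_\alpha,C_F)=\Hom(F,V_\alpha)^*.
\end{equation}

\begin{defn}\label{def:anch}
A strong exceptional collection of vector bundles $(\sT,\sV)$ is \emph{anchored} if every $V_\alpha$ has rank at least $2$ and, for every $F\in\sT$,
\begin{enumerate}
\item[(A1)] the coevaluation of $F$ is injective on every fiber;
\item[(A2)] every nonzero map $V_\alpha\to C_F$ has rank at least $2$ on every fiber.
\end{enumerate}
A variety is \emph{$\Gamma$-anchored} if it is a point, or $\bbP^1$, or has a full anchored collection with $\sT$ and $\sV$ both $\Gamma$-stable.
\end{defn}

For $u\in\Hom(F,V_\alpha)^*$, the kernel of $u\colon V_{\alpha,x}\to C_{F,x}$ consists of the vectors $v'$ with $u\otimes v'\in F_x$. Hence, when the $V_\alpha$ have rank at least $2$, both (A1) and (A2) hold for $F$ if
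\begin{equation}\label{eq:span}
\sum_\alpha\dim\bigl(\Hom(F,V_\alpha)\cdot v\bigr)\ge2\qquad\text{for all $x$ and all }0\neq v\in F_x .
\end{equation}
This is the case if some $F^\vee\otimes V_\alpha$ is globally generated.

Our first examples come from a \emph{double mutation}. Let $(\sT,\mathsf B,\mathsf L)$ be a strong collection of bundles in which $\mathsf B$ and $\mathsf L$ are blocks. Mutate $\mathsf B$ through $\mathsf L$ to get $(\sT,\mathsf L,\mathsf Q)$, and then $\mathsf L$ through $\mathsf Q$ to get $(\sT,\mathsf Q,\sV)$. If the coevaluations involved are injective on fibers, the result consists of bundles. It is strong by \eqref{eq:mut} and the sequences defining the cokernels.

\begin{lem}\label{lem:start}
Suppose that $X$ has a full strong $\Gamma$-stable collection of bundles with globally generated duals, which ends with a stable block of line bundles $B_1,\dots,B_s$ followed by $\O$. Put $H_i=H^0(B_i^{-1})$. If $s\ge2$, or if $s=1$ and $\dim H_1\ge3$, then $X$ is $\Gamma$-anchored.
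\end{lem}

\begin{proof}
Each $B_i^{-1}$ is nontrivial and globally generated, so $\dim H_i\ge2$. The double mutation produces the bundles
\[
Q_i=\coker(B_i\to H_i^*\otimes\O),\qquad V=\coker\Bigl(\O\to\bigoplus_iH_i\otimes Q_i\Bigr).
\]
The bundle $V$ is globally generated of rank at least $3$, so \eqref{eq:span} holds for the unmutated members. At any point, the $i$th component of $\O\to\bigoplus H_i\otimes Q_i$ is a tensor of rank $\dim H_i-1$. By hypothesis, the image therefore lies in no subspace $h\otimes Q_{i,x}$. Thus every nonzero $h\in H_i=\Hom(Q_i,V)$ is injective on fibers, and \eqref{eq:span} holds for $Q_i$.
\end{proof}

\begin{ex}\label{ex:proj}
Every product of projective spaces is anchored for every $\Gamma$. In dimension at least $2$, apply Lemma~\ref{lem:start} to the product of the Beilinson collections $\O(-n_i),\dots,\O$.
\end{ex}

\begin{ex}[Del Pezzo varieties]\label{ex:Vn}
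Let $n=2r$ and $q=\lfloor n/4\rfloor$. The variety $V_n$ has Cox coordinates $y_i,x_i$ ($0\le i\le n$) of degrees $E_i$ and $E_i-\Omega$, where $\Omega,E_0,\dots,E_n$ is a basis of its Picard group. At any point, $x_i$ and $y_i$ are not both zero, at most $r$ of the $x_i$ vanish, and at most $r$ of the $y_i$ vanish. Put $F_{c,J}=\O(c\Omega-\sum_{i\in J}E_i)$. By \cite[Theorem 1.3]{BDM2} (see also \cite{CT1}), the $F_{c,J}$ with
\[
|J|-q\le c\le q\qquad\text{or}\qquad q+1\le c\le|J|-q-1,
\]
ordered by decreasing $|J|$, form a full strong collection stable under the fan group $S_{n+1}\times C_2$. Those with a given $|J|$ form a block. We show that $V_n$ is anchored for this group.

For $n=2$, Lemma~\ref{lem:start} applies, the $B_i^{-1}$ being the three conic classes. Let $n\ge4$. The last block consists of the $L_c=F_{c,\varnothing}$ with $|c|\le q$. Apply the double mutation to the last two blocks. It gives line bundles and vector bundles
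\begin{align*}
Q_{c,i}&=\coker\bigl(F_{c,\{i\}}\xrightarrow{(y_i,x_i)}L_c\oplus L_{c-1}\bigr),&&1-q\le c\le q,\\
U_c&=\coker\Bigl(L_c\xrightarrow{(x_\bullet,\,y_\bullet)}\bigoplus_iQ_{c,i}\oplus\bigoplus_iQ_{c+1,i}\Bigr),&&|c|\le q,
\end{align*}
where terms out of range are omitted. The second map has at least $r+1\ge3$ nonzero components at every point. So the sum of any two summands of its target is a subbundle of $U_c$. In particular $Q_{c,i}$ is a subbundle of both $U_c$ and $U_{c-1}$, and satisfies \eqref{eq:span}.

It also follows that $F_{c,J}$, $|J|\ge2$, satisfies \eqref{eq:span} at a point as soon as some map $F_{c,J}\to L_{c'}$ is nonzero there. Suppose that $a$ of the $y_i$ and $b$ of the $x_i$ with $i\in J$ vanish at the point. For $a\le p\le|J|-b$ there is a nonvanishing monomial $F_{c,J}\to F_{c-p,\varnothing}$. We can choose $p$ with $|c-p|\le q$, because $a\le c+q$ and $c-q\le|J|-b$. In the first range of $c$ these follow from $a,b\le|J|$, together with $c\le q$ and $c+q\ge|J|$. In the second they follow from $a,b\le r\le2q+1$.
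\end{ex}

\begin{lem}\label{lem:bundle}
Let $P\to Z$ be a $\Gamma$-equivariant fiber product of projective bundles whose tautological classes $\xi_i$ are permuted by $\Gamma$. If $Z$ is $\Gamma$-anchored, then so is $P$.
\end{lem}

\begin{proof}
If $Z$ is a point, use Example~\ref{ex:proj}. Otherwise, add a large invariant ample class of $Z$ to each $\xi_i$. Let $n_i\ge1$ be the relative dimensions of the factors. By \cite{Orlov} and Serre vanishing, the bundles $F(-\sum j_i\xi_i)$, with $F$ in the collection on $Z$ and $0\le j_i\le n_i$, form a full strong collection.

If $\dim Z\ge2$, it is anchored by the pullback of $\sV$. Indeed, the conditions are inherited from $Z$ when $j=0$, and $F^\vee\otimes V_\alpha(\sum j_i\xi_i)$ is globally generated when $j\ne0$.

If $Z=\bbP^1$, with fiber class $f$, take $F\in\{\O(-f),\O\}$. The collection ends with the block $\{\O(-\xi_i)\}$, then $\O(-f)$, then $\O$. Mutate $\O(-f)$ to the left, obtaining
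\[
N=\ker\Bigl(\bigoplus_iH^0(\O(\xi_i-f))\otimes\O(-\xi_i)\to\O(-f)\Bigr).
\]
Earlier members have no $\Ext^1$ to $N$, since multiplication of sections of line bundles of nonnegative degree on $\bbP^1$ is surjective. All other higher Ext groups vanish by the defining sequence. As $N^\vee$ is globally generated, Lemma~\ref{lem:start} applies.
\end{proof}

\begin{lem}\label{lem:product}
Let $\Gamma$ act on $\prod X_i$ permuting the factors. If each factor is anchored for its stabilizer, then the product is $\Gamma$-anchored.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:bundle} we may discard the factors of dimension at most $1$. Choose the collections compatibly along orbits and take their external product. Its last block is the product of the last blocks. Coevaluations are tensor products of coevaluations and identities, so (A1) holds.

For (A2), write a member as $F\boxtimes F'$, where $F$ lives on one factor and is not in its last block. Let $0\ne u\in\Hom(F,V)^*\otimes\Hom(F',V')^*$, and contract it to a nonzero $u_1\in\Hom(F,V)^*$. On a fiber, the kernel of $u$ lies in $\ker(u_1)\otimes V'_{x'}$, which has codimension at least $2$.
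\end{proof}

\section{Vanishing via Koszul complexes}\label{sec:koszul}

Let $Z_1,\dots,Z_s\subset X$ be smooth closed subschemes of pure codimensions $c_i$, possibly disconnected. We assume that they are \emph{transversal}: at each point, the conormal spaces of those passing through it are linearly independent. Their blow-up $\pi\colon\wt X\to X$ is the fiber product of the individual blow-ups. Divisors may be discarded, so we assume $c_i\ge2$.

Write $E_i$ for the exceptional divisors, and put $Z_I=\bigcap_{i\in I}Z_i$ and $E_I=\bigcap_{i\in I}E_i$. A \emph{stratum} is a component $S$ of some $Z_I$; this includes $X=Z_\varnothing$. The stratum determines $I$. The $S\cap Z_i$ with $i\notin I$ are transversal in $S$, and we let $\wt S$ be their blow-up. Then $E_S=\pi^{-1}(S)$ is a fiber product of projective bundles over $\wt S$.

From now on, \emph{locally} means over a neighborhood of each point of $X$. A sheaf on $\wt X$ is \emph{locally built from} a set of sheaves if it is locally a direct summand of a finite sum of them. Put
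\[
\cH(F,G)=R\pi_*R\mathcal Hom(F,G),\qquad \O(j)=\O\Bigl(-\sum j_iE_i\Bigr)\quad(j\in\Z^s).
\]
For $t\ge0$, let $\Lambda_t=\{j: 0\le j_i\le\min(t,c_i-1)\}$. Let $\mathsf D_t(X)$ be the thick subcategory generated by the $\pi^*\Db(X)\otimes\O(j)$ with $j\in\Lambda_t$. Then $\mathsf D_0(X)\simeq\Db(X)$, while $\mathsf D_t(X)=\Db(\wt X)$ for large $t$ by Orlov's formula.

Fix $t$. Consider the pairs $(I,j)$ with $j\in\Lambda_t$ such that $c_i\ge t+2$ and $j_i=t$ for all $i\in I$. Let $\cP_d$ be the set of sheaves $\O_{E_I}(j)$ given by such pairs with $|I|=d$. To each pair attach the complex
\[
\mathcal K^\bullet_{I,j}=\O(j)\otimes\bigotimes_{i\in I}\,[\O\to\O_{E_i}],
\]
starting in degree $0$. It is a right resolution of $\O(j+1_I)$, where $1_I$ is the indicator vector of $I$. Its term of degree $e$ is a sum of members of $\cP_e$. Let $\cR_d$ be the set of sheaves $R^d=\ker(\mathcal K^d\to\mathcal K^{d+1})$ for all these complexes. Then
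\begin{equation}\label{eq:syz}
\cP_d\subset\cR_d,\qquad\cR_0=\{\O(j):j\in\Lambda_{t+1}\},\qquad 0\to R^d\to\mathcal K^d\to R^{d+1}\to0 .
\end{equation}

\begin{lem}\label{lem:local}
\begin{enumerate}
\item For $F,G\in\cR_d$, the complex $\cH(F,G)$ is a sheaf.
\item For $P\in\cP_d$ and $G\in\cR_{d+1}$, the complex $\cH(P,G)$ is a sheaf and $\cH(G,P)=0$. The functor $\cH(P,-)$ is exact on the sequences in \eqref{eq:syz}.
\item The subcategory $\mathsf B_d$ generated by $\pi^*\Db(X)\otimes\cP_d$ is the orthogonal sum of the categories $\mathsf D_t(S)$, where $S$ runs over the components of those $Z_I$ which occur in $\cP_d$. The embeddings are given by pulling back to $E_S$, pushing forward to $\wt X$, and twisting by $\O(t1_I)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take first a single center $Z$ with ideal $\mathfrak a$ and codimension $c$. For $0\le j,j'\le c-1$ we have $\cH(\O(j),\O(j'))=\mathfrak a^{\max(j'-j,0)}$. If $t\le c-2$, $P=\O_E(t)$ and $0\le j\le t$, the cohomology of $\bbP^{c-1}$ gives
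\begin{align*}
\cH(\O(j),P)&=\mathfrak a^{t-j}/\mathfrak a^{t-j+1},&\cH(P,\O(j))&=0,\\
\cH(P,P)&=\O_Z,&\cH(P,\O(t+1))&=\O_Z[-1].
\end{align*}
For several centers, $\cH$ of two tensor products of such sheaves is the tensor product of these answers. There are no higher Tor terms, because the centers are locally defined by disjoint subsets of one system of parameters.

Consequently $\cH(\O_{E_J}(j'),\O_{E_I}(j))$ is a sheaf, and it is zero unless $J\subset I$. For $J=I$ it agrees with the corresponding sheaf computed on the strata. This proves (3), and shows that $\cH(\cP_e,\cP_{e'})=0$ for $e>e'$. Similarly, for $P\in\cP_e$, the complex $\cH(P,\mathcal K^\bullet_{I,j})=\cH(P,\O(j+1_I))$ has cohomology only in degree $e$.

A sheaf $G\in\cR_d$ has the right resolution $\mathcal K^d\to\mathcal K^{d+1}\to\cdots$. For $P\in\cP_e$ with $e\ge d$, the omitted terms do not contribute to $\cH(P,-)$. So $\cH(P,G)$ has cohomology only in degree $e-d$. Resolving $F\in\cR_d$ in the same way, with the terms from $\cP_e$ in degree $e-d$, proves (1). The same resolutions give $\cH(G,P)=0$ in (2). The rest of (2) follows from (1) and \eqref{eq:syz}.
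\end{proof}

\section{Strongness via mutations}\label{sec:mut}

\begin{thm}\label{thm:trans}
Let $\Gamma$ act on $X$ and permute a transversal family $Z_1,\dots,Z_s$. If every stratum is anchored for its stabilizer, then $\wt X$ is $\Gamma$-anchored.
\end{thm}

This is the case of large $t$ in the following statement.

\begin{prop}\label{prop:level}
Under these hypotheses, $\mathsf D_t(X)$ has a full strong exceptional collection $(\sT,\sV)$, with $\sT$ and the block $\sV$ both $\Gamma$-stable, whose members are locally built from $\{\O(j):j\in\Lambda_t\}$ and whose coevaluations are locally split injections. If $\dim X\ge2$, the collection is anchored, and each member of $\sV$ has locally a direct summand $\O^{\oplus2}$.
\end{prop}

The proof occupies this section. There is nothing to prove if $\dim X\le1$ or $t=0$. Assume the proposition for $t$ and all $X$. We prove it for $t+1$, and may suppose that some nonempty $Z_i$ has $c_i\ge t+2$.

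Let $\mathsf C_d=\langle\mathsf B_d,\mathsf B_{d+1},\dots\rangle$. Then $\mathsf C_d=0$ for large $d$, and the Koszul complexes show that $\mathsf C_0=\mathsf D_{t+1}(X)$. We prove the following by descending induction on $d$.
\begin{quote}
$(*_d)$\quad $\mathsf C_d$ has a full strong stable exceptional collection of sheaves locally built from $\cR_d$, with a stable last block to which all coevaluations are locally split injections.
\end{quote}

Apply the proposition for $t$ to one stratum in each $\Gamma$-orbit and translate. By Lemma~\ref{lem:local}(3) we obtain a collection $(\sT,\sV)$ in $\mathsf B_d$, locally built from $\cP_d$, with locally split coevaluations.

Conversely, every $P\in\cP_d$ is locally built from $\sV$. Indeed, over a small affine open set, $\sV$ generates $P$ and there are no higher Ext groups among $P$ and the $V_\alpha$. So $P$ is represented by a bounded complex of summands of sums of the $V_\alpha$, and the terms of nonzero degree split off.

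Let $(\sT',\sV')$, with $\sV'=\{V'_\beta\}$, be the collection given by $(*_{d+1})$. Choose a very ample line bundle $A$ on $X$ with invariant class. Tensoring with $\pi^*A$ preserves $\mathsf C_{d+1}$, so we may replace $(\sT',\sV')$ by its twist by $\pi^*A^m$. By Lemma~\ref{lem:local}(2) and Serre's theorems, for $m\gg0$:
\begin{equation}\label{eq:serre}
\cH(F,G)\text{ is a globally generated sheaf without higher cohomology.}
\end{equation}
Here $F$ is any member of $(\sT,\sV)$ or the cokernel of one of its coevaluations, and $G$ is any member of $(\sT',\sV')$ or the cokernel of one of its coevaluations.

\subsection{The first mutation}
For $G$ as above, consider the evaluation map and its kernel
\begin{equation}\label{eq:L}
0\to LG\to\bigoplus_\alpha\Hom(V_\alpha,G)\otimes V_\alpha\to G\to0 .
\end{equation}
By \eqref{eq:serre}, every local map from a $V_\alpha$ to $G$ lifts to the middle term. Hence so does every local map from a member of $\cP_d$. Since $G$ is locally a quotient of a sum of such members, the evaluation map is surjective. The surjections in \eqref{eq:syz} have the same lifting property by Lemma~\ref{lem:local}(2). Schanuel's lemma then shows that $LG$ is locally built from $\cR_d$.

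Put $M_\beta=LV'_\beta$ and $W_{\alpha\beta}=\Hom(V_\alpha,V'_\beta)$. Up to a shift, $L$ is the left mutation through $\sV$. So $(\sT,L\sT',\{M_\beta\},\sV)$ is a full exceptional collection in $\mathsf C_d$, and
\begin{equation}\label{eq:homs}
\begin{gathered}
\Ext^\bullet(LG,LG')=\Ext^\bullet(G,G'),\qquad\Ext^\bullet(LG,V_\alpha)=\Hom(V_\alpha,G)^*,\\
\Ext^\bullet(F,LG)=\Ext^{\bullet+1}(C_F,LG)=\Ext^\bullet(C_F,G)\quad(F\in\sT).
\end{gathered}
\end{equation}
It is therefore strong. Concretely, $\Hom(F,M_\beta)$ and $\Hom(C_F,V'_\beta)$ are both identified with the kernel of the composition map $\bigoplus_\alpha\Hom(F,V_\alpha)\otimes W_{\alpha\beta}\to\Hom(F,V'_\beta)$.

The new members are not locally built from $\sV$, so we need a new last block. Two lemmas prepare for this.

\begin{lem}\label{lem:rank}
Suppose that $W_{\alpha\beta}\ne0$. Then $V_\alpha$ comes from a stratum of dimension at least $2$. For $F\in\sT$ and $0\neq u\colon V_\alpha\to C_F$, the map
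\[
\Hom(C_F,V'_\beta)\to W_{\alpha\beta},\qquad\varphi\mapsto\varphi\circ u,
\]
has rank at least $2$.
\end{lem}

\begin{proof}
Let $V_\alpha$ be a bundle on $E_S$. Locally $V'_\beta$ embeds in a sum of members of $\cP_{d+1}$. So the support of the image of a nonzero map $V_\alpha\to V'_\beta$ contains $E_{S'}$ for a component $S'\subset S$ of some $Z_{I'}$ with $|I'|=d+1$. In particular $\dim S\ge2$.

Near a general point of $S'$, the sheaf $V'_\beta$ is a nonzero sum of copies of $\O_{E_{S'}}(t1_{I'})$. The sheaf $C_F$ is a bundle on $E_S$, locally built from sheaves $\O_{E_S}(j)$ with all $j_i\le t$. Hence $\mathcal Hom(C_F,V'_\beta)$ is relatively globally generated there. By \eqref{eq:serre}, for a point $x$ of $E_{S'}$ over it, the map
\[
\Hom(C_F,V'_\beta)\to\Hom(C_{F,x},V'_{\beta,x})
\]
is onto. By (A2) on $\wt S$, the map $u_x$ has rank at least $2$, and the claim follows.
\end{proof}

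\begin{lem}\label{lem:split}
If $W_{\alpha\beta}\ne0$, then for each $y\in X$ some map $M_\beta\to V_\alpha$ is a split surjection over a neighborhood of $y$.
\end{lem}

\begin{proof}
Let $N$ and $R$ be the stalks at $y$ of $\cH(V_\alpha,V'_\beta)$ and $\cH(V_\alpha,V_\alpha)$. It suffices to find a nonzero $\lambda\in W_{\alpha\beta}^*=\Hom(M_\beta,V_\alpha)$ whose kernel generates $N$ as a right $R$-module. Indeed, choose $w$ with $\lambda(w)=1$ and write $w=\sum w_ir_i$ in $N$, with $w_i\in\ker\lambda$. Then $w\otimes1-\sum w_i\otimes r_i$ maps $V_\alpha$ into $M_\beta$ and is a section of $\lambda$.

If $N=0$, any $\lambda$ will do. Otherwise put $P=\O_{E_S}(t1_I)$. By the inductive hypothesis, $V_\alpha=P\oplus P\oplus P'$ near $y$. Correspondingly $N=N_1\oplus N_2\oplus N_3$, with $N_1\cong N_2$. These two modules are nonzero, since $V_\alpha$ is locally a quotient of a sum of copies of $P$.

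By \eqref{eq:serre}, $W_{\alpha\beta}$ surjects onto $N/\mathfrak m_yN$. Let $\lambda$ be induced by a nonzero functional on $N_1/\mathfrak m_yN_1$. The image of $\ker\lambda$ contains that of $N_2\oplus N_3$, which generates $N$ over $R$. We conclude by Nakayama's lemma.
\end{proof}

\subsection{The second mutation}
Let $\sV_0$ consist of the $V_\alpha$ for which all $W_{\alpha\beta}$ vanish. These are orthogonal to the $M_\beta$. Mutate each of the other $V_\alpha$ to the left through the block $\{M_\beta\}$. By Lemma~\ref{lem:split}, this gives locally split exact sequences
\begin{equation}\label{eq:N}
0\to N_\alpha\to\bigoplus_\beta W_{\alpha\beta}^*\otimes M_\beta\to V_\alpha\to0 .
\end{equation}
We obtain a full stable exceptional collection in $\mathsf C_d$, locally built from $\cR_d$:
\begin{equation}\label{eq:new}
\bigl(\sT,\ L\sT',\ \{N_\alpha\},\ \{M_\beta\}\cup\sV_0\bigr).
\end{equation}

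\begin{proof}[Proof of $(*_d)$]
To see that \eqref{eq:new} is strong, we need only show that $\Ext^1(F,N_\alpha)=0$ for $F$ in $\sT\cup L\sT'$. This means that
\begin{equation}\label{eq:comp}
\bigoplus_\beta\Hom(F,M_\beta)\otimes W_{\alpha\beta}^*\to\Hom(F,V_\alpha)
\end{equation}
is onto. For $F\in\sT$, its dual sends $u\in\Hom(V_\alpha,C_F)$ to the maps $\varphi\mapsto\varphi\circ u$, and is injective by Lemma~\ref{lem:rank}. For $F=LG$, its dual is obtained by applying $\Hom(V_\alpha,-)$ to the coevaluation of $G$, and is again injective.

Now consider the coevaluations to the new last block. For $F\in\sT$, the old coevaluation factors through the new one because \eqref{eq:comp} is onto. So the new one is locally split. For $N_\alpha$, the coevaluation is the first map of \eqref{eq:N}. For $G\in\sT'$, applying $L$ to the coevaluation sequence gives an exact sequence
\begin{equation}\label{eq:LC}
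0\to LG\to\bigoplus_\beta\Hom(G,V'_\beta)^*\otimes M_\beta\to LC_G\to0 .
\end{equation}
It is locally split by Lemma~\ref{lem:local}(1).
\end{proof}

\subsection{The new anchor}
\begin{proof}[End of the proof of Proposition~\ref{prop:level}]
Take $d=0$. By \eqref{eq:syz}, the collection \eqref{eq:new} consists of vector bundles of the required local type. Every $V'_\beta$ is relatively globally generated and every $V_\alpha$ has locally a summand $\O^{\oplus2}$. So all $W_{\alpha\beta}$ are nonzero, and the last block is $\{M_\beta\}$. By Lemma~\ref{lem:split}, each $M_\beta$ has locally a summand $\O^{\oplus2}$. Condition (A1) is part of $(*_0)$. We check (A2) for the three kinds of members.

\emph{Case 1: $F\in\sT$.} Let $0\ne v\in F_x$. For some $\alpha$, its image under the old coevaluation has a nonzero component $\sum u_i\otimes v_i$, with the $v_i\in V_{\alpha,x}$ independent and $u_1\ne0$. For $\varphi\in\Hom(F,M_\beta)=\Hom(C_F,V'_\beta)$, the image of $\varphi(v)$ in $W_{\alpha\beta}\otimes V_{\alpha,x}$ is $\sum(\varphi\circ u_i)\otimes v_i$. By Lemma~\ref{lem:rank}, these vectors span a space of dimension at least $2$. Thus \eqref{eq:span} holds.

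\emph{Case 2: $F=N_\alpha$.} The cokernel of the coevaluation is $V_\alpha$. We show that every nonzero $\lambda\in W_{\alpha\beta}^*$ gives a surjection $M_{\beta,x}\to V_{\alpha,x}$. If not, some $0\neq\eta\in V_{\alpha,x}^*$ kills the image. By the right exactness of \eqref{eq:L} on fibers, there is then a functional $\zeta$ on $V'_{\beta,x}$ with
\[
\zeta\circ w_x=\lambda(w)\,\eta\qquad\text{for all }w\in W_{\alpha\beta}.
\]
By \eqref{eq:serre}, $\zeta\circ\psi_x$ is a multiple of $\eta$ for every local map $\psi\colon V_\alpha\to V'_\beta$. Choose $w$ with $\lambda(w)\ne0$, and a local section $\sigma$ of $V_\alpha$ with $\eta(\sigma_x)\neq0$. Let $p_1,p_2\colon V_\alpha\to\O$ be the projections to the local summand $\O^{\oplus2}$. The two maps $\psi=w\sigma p_i$ give independent functionals, a contradiction.

\emph{Case 3: $F=LG$ with $G\in\sT'$.} By \eqref{eq:LC} and \eqref{eq:homs}, we must consider the maps $Lu\colon M_\beta\to LC_G$ for $0\neq u\colon V'_\beta\to C_G$. Such a map $u$ is nonzero at the generic point of some divisor $E_S$.

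We claim that $\dim S>0$. If $S$ is a point, then $E_S$ is disjoint from the other exceptional divisors. Members of $(\sT',\sV')$ are indecomposable, so the only one whose support can meet $E_S$ is $\O_{E_S}(t)$. It lies in $\sV'$, since coevaluations are injective. Then $G$ and $C_G$ vanish near $E_S$, and the claim follows.

Fix a twist $m_0$ for which \eqref{eq:serre} holds. For this twist the $V_\alpha$ generate $V'_\beta$. So there are $\alpha$ and $w\in W_{\alpha\beta}$ with $uw$ nonzero at the generic point of $E_S$. The sections of $A^{m-m_0}$ restrict to a space of dimension greater than $m-m_0$ on $S$. Multiplying $w$ by them, we see that for the twist $m$ the map $W_{\alpha\beta}\to\Hom(V_\alpha,C_G)$ has rank greater than $m-m_0$. Comparing the sequences \eqref{eq:L} for $V'_\beta$ and $C_G$ gives
\[
\operatorname{rank}(Lu)_x\ \ge\ 2(m-m_0)-\dim V'_{\beta,x}.
\]
The last term is bounded independently of $x$, $u$ and $m$. So (A2) holds for $m\gg0$.
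\end{proof}

\section{Application to wonderful and toric varieties}\label{sec:app}

\subsection{Wonderful compactifications}
We recall the definitions of \cite{Li}. An \emph{arrangement} in $Y$ is a finite set of smooth connected proper subvarieties, closed under nonempty scheme-theoretic intersections. A finite set $\mathcal G$ of subvarieties is a \emph{building set} if its nonempty intersections form an arrangement, and each such intersection $S$ is the transversal intersection of the minimal members of $\mathcal G$ containing it. The variety $Y_{\mathcal G}$ is the blow-up of the product of the ideals of the members of $\mathcal G$.

We use the following consequence of \cite[Theorem 1.3 and \S2]{Li}. Let $Z$ be a minimal member of $\mathcal G$. The proper transforms of the other members form a building set in $\operatorname{Bl}_ZY$, with the same wonderful compactification. Their nonempty intersections are the proper transforms of the intersections $S\not\subset Z$.

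\begin{proof}[Proof of Theorem~\ref{thm:wonder}]
We use induction on $|\mathcal G|$. Let $Z_1,\dots,Z_s$ be the minimal members; $\Gamma$ permutes them. Let $S$ be $Y$, or an intersection of members of $\mathcal G$ contained in no $Z_i$. We claim that the $S\cap Z_i$ are transversal in $S$.

Fix $x\in S$. The minimal members $G$ among those containing $x$ are transversal at $x$, and they include every $Z_i$ through $x$. Every member through $x$ contains one of them. Hence the conormal space of $S$ at $x$ decomposes as
\[
N^*_S=\bigoplus_G\,(N^*_S\cap N^*_G).
\]
So the conormal spaces $N^*_{Z_i}/(N^*_S\cap N^*_{Z_i})$ of the $S\cap Z_i$ in $S$ are independent, as claimed.

The strata of this family are intersections of members of $\mathcal G$, or $Y$ itself. By Theorem~\ref{thm:trans}, the proper transform of $S$ in the blow-up of all the $Z_i$ is anchored for its stabilizer. Thus the proper transforms of the remaining members form a smaller building set which satisfies the hypotheses.
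\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wonder}]
Take for $\Gamma$ the Galois group. In (1), all intersections are projective spaces. In (2), the building set consists of the diagonals in $X^m$, and their intersections are powers of $X$. These are anchored by Examples~\ref{ex:proj} and~\ref{ex:Vn} and Lemma~\ref{lem:product}. Apply Theorem~\ref{thm:wonder} and the descent theorem of \cite{BDM1}.
\end{proof}

\subsection{Toric towers}
Let $K=k^{\mathrm{sep}}$, let $\Sigma$ be a smooth projective fan, and let $G$ be a group of its automorphisms. Let $\Gamma$ be the group generated by $G$, the $K$-points of the torus, and $\operatorname{Gal}(K/k)$, acting on $X_\Sigma$. We say that $\Sigma$ is \emph{$G$-anchored} if $X_\Sigma$ is $\Gamma$-anchored. The collections of Examples~\ref{ex:proj} and~\ref{ex:Vn} are obtained from line bundles by mutations, so they are stable under $\Gamma$.

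Suppose that a toric variety over $k$ has fan $\Sigma$, and that the Galois group acts on $\Sigma$ through $G$. Then it acts on $X_\Sigma$ through $\Gamma$. If $\Sigma$ is $G$-anchored, the variety therefore has a full strong exceptional collection of vector bundles by \cite{BDM1}.

Call $(\Sigma,G)$ \emph{totally anchored} if every orbit closure is anchored for its stabilizer.

\begin{prop}\label{prop:tower}
Being totally anchored is preserved by blowing up a $G$-invariant transversal family of orbit closures.
\end{prop}

\begin{proof}
An orbit closure in the blow-up is the intersection of some $E_I$ with the proper transform of an orbit closure $O$ contained in no center. The centers cut out a transversal family on $O$. So this intersection is a fiber product of projective bundles over the blow-up of $O\cap Z_I$ along the remaining centers. Its stabilizer preserves $O$ and $I$. Apply Theorem~\ref{thm:trans} and Lemma~\ref{lem:bundle}.
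\end{proof}

In particular, every tower of such blow-ups over a form of a product of projective spaces has a full strong exceptional collection of vector bundles. For $V_n$ we first pass to the permutohedral variety, through the reduction morphisms of Hassett \cite{Hassett} used in \cite{CT1,CT2}. We describe them by fans.

For $a,b\ge0$ with $a+b<m$, let $\Sigma(m;a,b)$ be the fan in $\Z^m/\Z(1,\dots,1)$ with maximal cones
\[
\{z:\ z_i\ge z_{i_1}\ge\dots\ge z_{i_p}\ge z_{i'}\ \text{ for all }i\in A,\ i'\in B\}.
\]
Here $A$ and $B$ are disjoint sets of sizes $a$ and $b$, and $i_1,\dots,i_p$ is an ordering of the other indices. Thus $\Sigma(m;0,m-1)$ is the fan of $\bbP^{m-1}$, and $\Sigma(2r+1;r,r)$ is the fan of $V_{2r}$. For $a,b\le1$ we get the permutohedral fan $\Pi_m$.

Put $\sigma_A=\langle e_i:i\in A\rangle$. For $a\ge2$, the cones $\sigma_A$ with $|A|=a$ define disjoint orbit closures with fan $\Sigma(m-a;0,b)$. Blowing them up singles out the smallest coordinate in $A$, and so gives $\Sigma(m;a-1,b)$. The same holds for the cones $-\sigma_B$ with $|B|=b$. The two families are transversal, and their nonempty intersections have fan $\Pi_{m-a-b}$.

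\begin{lem}\label{lem:perm}
The fans $\Sigma(m;0,b)$ are $S_m$-anchored. For odd $m$, the fans $\Sigma(m;a,a)$, and in particular $\Pi_m$, are $(S_m\times C_2)$-anchored.
\end{lem}

\begin{proof}
Use induction on $m$. For the first statement, start from $\bbP^{m-1}$ and decrease $b$. The centers have fan $\Pi_{m-b}$, so Theorem~\ref{thm:trans} applies.

For the second, start from $V_{m-1}$, which is anchored by Example~\ref{ex:Vn}, and decrease $a$. A single center has fan isomorphic to $\Sigma(m-a;0,a)$, and its stabilizer acts by permutations. An intersection of two centers has fan $\Pi_{m-2a}$, with $m-2a$ odd. Again Theorem~\ref{thm:trans} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Let $G$ be the image of the Galois group in the automorphism group of the fan of $Y$. It permutes the indecomposable factors. Replace each factor $V_n$ by $\Pi_{n+1}$, and call the resulting fan $\Sigma$.

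We claim that $(\Sigma,G)$ is totally anchored. The orbit closures of $\Pi_{n+1}$ correspond to ordered partitions of $n+1$ indices. Their fans are the products of the $\Pi_a$, where $a$ runs over the sizes of the parts. An element involving the antipodal involution reverses the order of the parts. If it preserves the partition and one of its parts, that part is the middle one, and its size is odd because $n+1$ is odd. The claim now follows from Example~\ref{ex:proj} and Lemmas~\ref{lem:perm} and~\ref{lem:product}.

By Proposition~\ref{prop:tower}, it remains to reach a refinement of the fan $\Sigma'$ of $X$ by blowing up $G$-invariant families of disjoint orbit closures. First take the barycentric subdivision of $\Sigma$, which is obtained by such blow-ups in order of increasing dimension of the centers. Color each new ray by the dimension of the cone of which it is the barycenter. The coloring is $G$-invariant and identifies every maximal cone with the positive orthant.

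The fan $\Sigma'$ now induces finitely many subdivisions of the orthant. De Concini and Procesi \cite{DP} proved that any rational subdivision of a smooth fan is refined by an iterated smooth star subdivision. Apply this to a common refinement of our subdivisions, and perform the resulting sequence in all maximal cones simultaneously. Each step subdivides a $G$-invariant set of cones, no two of which lie in a common cone. The final fan is smooth, projective and $G$-anchored, and it refines $\Sigma'$. By Galois descent it defines the required morphism $\wt X\to X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:toric}]
It suffices to find, in the cocharacter lattice, a Galois-invariant fan of a product of projective spaces. Twisting by the open orbit of $X$ then gives $Y$.

A $C_2$-lattice is a sum of trivial, sign and regular lattices. A $C_3$-lattice is a sum of copies of $\Z$, $\Z[C_3]/\Z$ and $\Z[C_3]$. Each of these preserves the fan of a power of $\bbP^1$ or of $\bbP^2$. For a maximal torus of $\mathrm{PGL}_1(A)$ with $A$ of degree $m$, the Galois group acts on $\Z^m/\Z(1,\dots,1)$ by permutations, and preserves the fan of $\bbP^{m-1}$. For the other groups it acts by signed permutations of a basis, and preserves the fan of a power of $\bbP^1$.
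\end{proof}

\end{document}
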